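\documentclass[twocolumn]{autart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{Dissipativity Is Undecidable in Constrained Linear-Quadratic Economic MPC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability theory of economic model predictive control rests on strict dissipativity, and much effort has gone into testing this assumption or replacing it by one that is easier to test. We prove that a single active input bound makes an exact test impossible. For one fixed linear system, a delay line with a scalar input in $[0,1]$, no decidable property of the quadratic stage cost is both implied by strict dissipativity and sufficient for optimal steady-state operation. In particular, dissipativity, strict dissipativity, two-storage strict dissipativity, the turnpike property, and closed-loop stability for long horizons are all undecidable. With a cubic cost, strict dissipativity can hold although no semialgebraic storage function exists. We also describe what remains possible. A quadratic dissipation rate can always be certified by one finite-horizon problem, whose horizon has no computable bound. If a margin is known in advance, the verification problem is PSPACE-complete.
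\end{abstract}

\end{frontmatter}

\section{Introduction}

Economic Model Predictive Control (MPC) computes its input by repeatedly solving an Optimal Control Problem (OCP) whose stage cost measures the actual operating expense of the plant. Such a cost need not penalize the distance from a setpoint. One therefore has to establish that staying at the best steady state is optimal, and that the controller steers the plant there.

Both questions are answered by dissipativity, a notion due to Willems~\cite{Willems1971,Willems1972}. Dissipativity implies optimal steady-state operation~\cite{Angeli2012} and, given controllability, is also necessary for it~\cite{Mueller2015}. Strict dissipativity yields asymptotic stability with terminal conditions~\cite{Diehl2011,Angeli2012} and practical stability without them~\cite{Gruene2013}, and it is closely tied to the turnpike property~\cite{Gruene2016}. Recently, Zanon~\cite{Zanon2026}, extending a linear-quadratic idea of~\cite{Olanrewaju2017}, introduced two-storage strict dissipativity. He showed that, under regularity assumptions, it characterizes asymptotic stability, and suggested that it could be easier to verify.

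Verification is the main obstacle to applying this theory. For unconstrained linear-quadratic problems it reduces to a matrix inequality or a frequency-domain condition~\cite{Willems1971,Gruene2018}. With constraints and indefinite costs, the available methods search for quadratic or polynomial storage functions by semidefinite programming~\cite{Berberich2018,Berberich2020,Pirkelmann2019}, and a failed search is in general inconclusive. Similarly, for the gain of a linear system under nonnegative inputs, copositive programming provides bounds~\cite{Ebihara2021}. It is natural to ask whether a richer class of storage functions, or a better notion of dissipativity, can lead to an exact test.

We show that neither can. The plant is a fixed delay line with one input in $[0,1]$, on which the state constraints are redundant, and only the rational coefficients of a quadratic stage cost vary. From a Turing machine we compute a cost which is strictly dissipative if the machine rejects, dissipative but not strictly so if it runs forever, and not dissipative if it accepts (Theorem~\ref{thm:main}). As a consequence, \emph{every} condition lying between strict dissipativity and optimal steady-state operation is undecidable. This remains true when the active bound has a positive multiplier and, for quartic costs, when the steady state is interior and nondegenerate. In matrix terms, copositivity of banded Toeplitz operators is undecidable for a fixed bandwidth, whereas for finite matrices it is co-NP-complete~\cite{Murty1987}.

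The closest earlier results concern the stability of a given dynamical system. This is undecidable for piecewise affine and saturated systems~\cite{Blondel2001a,Blondel2001b} and for polynomial vector fields~\cite{Korda2026,Shevchenko2026}. L\"ofberg~\cite{Loefberg2026} proved the same for constrained linear MPC, even with horizon one and identity weights. Such a cost is strictly dissipative with zero storage, so that result does not bear on our question. In our setting neither the plant nor the constraints can force a computation, since every input sequence is feasible. We must show that no incorrect computation is ever profitable, and to our knowledge no undecidability result was known in this setting.

We borrow several tools. The encoding of machines by piecewise affine maps goes back to~\cite{Moore1990,Koiran1994}, and the use of Hooper's theorem~\cite{Hooper1966} to control all their orbits follows~\cite{Blondel2001a,Blondel2001b}. Our reduction to a single input combines the exchange argument of Motzkin and Straus~\cite{Motzkin1965} with Sidon sets, which were used to embed finite graphs in translation-invariant ones in~\cite{Babai1985,Codenotti1998}.

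Section~\ref{sec:problem_statement} fixes the definitions and the problem class. Section~\ref{sec:infinite} proves the main result. Section~\ref{sec:finite} turns to finite horizons, and Section~\ref{sec:pspace} to problems with a known margin. Two examples follow in Section~\ref{sec:examples}, and Section~\ref{sec:conclusions} lists open questions.

\section{Problem Statement}
\label{sec:problem_statement}

We study systems $x_{k+1}=f(x_k,u_k)$ with a continuous stage cost $\ell$ and a compact constraint set $\mathcal H$. Its projection on the state space is $\mathcal X_h$, and we assume $f(\mathcal H)\subseteq\mathcal X_h$. A trajectory is feasible if $(x_k,u_k)\in\mathcal H$ at all times. The steady state of interest is $(0,0)\in\mathcal H$, with $f(0,0)=0$ and $\ell(0,0)=0$. The integers from $a$ to $b$ are denoted by $\mathbb I_a^b$. For vectors and for finitely supported sequences, $\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_1$ the sum of the absolute values of all entries.

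\begin{Definition}
\emph{Optimal steady-state operation} holds if every feasible infinite trajectory satisfies $\liminf_{N\to\infty}\frac1N\sum_{k=0}^{N-1}\ell(x_k,u_k)\geq0$.
\end{Definition}

\begin{Definition}[Dissipativity]
A \emph{storage function with rate} $\rho$ is a bounded function $\lambda:\mathcal X_h\to\mathbb R$, continuous and zero at the origin, such that on $\mathcal H$
\begin{align}
\label{eq:diss}
\ell(x,u)+\lambda(x)-\lambda(f(x,u))\geq\rho(\|x\|).
\end{align}
We speak of
\begin{itemize}
\item[(i)] \emph{dissipativity} if there is one with $\rho=0$;
\item[(ii)] \emph{strict dissipativity} if there is one with $\rho$ continuous and positive definite;
\item[(iii)] \emph{quadratic strict dissipativity} if there is one with $\rho(s)=\varepsilon s^2$ for some $\varepsilon>0$;
\item[(iv)] \emph{two-storage strict dissipativity}~\cite{Zanon2026} if there are two with $\rho=0$ and $\lambda_1(x)-\lambda_2(x)\geq\gamma(\|x\|)$, where $\gamma$ is continuous and positive definite.
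\end{itemize}
\end{Definition}

These notions are ordered as (iii)$\Rightarrow$(ii)$\Rightarrow$(iv)$\Rightarrow$(i), where the middle implication is proven in~\cite{Zanon2026}. Summing~\eqref{eq:diss} shows that (i) implies optimal steady-state operation.

Except in Proposition~\ref{prop:test}, the plant is the delay line
\begin{align}
\label{eq:plant}
f(x,u)=(u,x^{(1)},\ldots,x^{(m-1)}),\quad \mathcal H=\mathcal U^m\times\mathcal U,
\end{align}
whose state lists the last $m$ inputs. Unless stated otherwise, $\mathcal U=[0,1]$ and
\begin{align}
\label{eq:cost}
\ell(x,u)=\theta u+a_0u^2+u\sum_{j=1}^m a_jx^{(j)},
\end{align}
with $\theta\in\{0,1\}$ and $a\in\mathbb Q^{m+1}$. If $\sum_{j=0}^m a_j>0$, the origin is the unique optimal steady state, and $\theta$ is the multiplier of the bound $u\geq0$.

A \emph{profile} is a finitely supported sequence $u:\mathbb Z\to\mathcal U$. It defines a round trip $x_k=(u_{k-1},\ldots,u_{k-m})$ from the origin, with cost $J(u):=\sum_k\ell(x_k,u_k)$. For~\eqref{eq:cost},
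\begin{align}
\label{eq:J}
J(u)=\theta\|u\|_1+\sum_{k\in\mathbb Z}\sum_{j=0}^m a_ju_ku_{k-j},
\end{align}
which is invariant under translation and reversal of time. The next lemma is Willems' construction of the required supply, specialized to~\eqref{eq:plant}.

\begin{Lemma}
\label{lem:roundtrip}
Let $\mathcal U$ be $[0,1]$ or $[-1,1]$, and let $\ell$ be any Lipschitz cost with $\ell(x,0)=0$.
\begin{itemize}
\item[(i)] Dissipativity, optimal steady-state operation, and nonnegativity of $J$ on all profiles are equivalent.
\item[(ii)] Let $q\geq1$. Strict dissipativity holds with a rate proportional to $s^q$ if and only if there is $\varepsilon>0$ with $J(u)\geq\varepsilon\sum_k|u_k|^q$ for all profiles.
\end{itemize}
In both cases the storage function can be chosen Lipschitz.
\end{Lemma}
\begin{pf}
If $J(u)<0$, repeating $u$ with $m$ zeros between consecutive copies gives a negative average cost. Suppose that $J\geq0$, and let $\lambda(x)$ be the infimum of the costs of all finite trajectories from $0$ to $x$. Since $\ell(x,0)=0$, each such cost is a value of $J$. Hence $\lambda\geq0$ and $\lambda(0)=0$. Appending one step proves~\eqref{eq:diss} with $\rho=0$. Changing the endpoint only requires changing the last $m$ inputs, so $\lambda$ is Lipschitz. This proves (i).

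Necessity in (ii) follows by summing~\eqref{eq:diss}. For sufficiency, apply (i) to $\ell-\varepsilon|u|^q$, and add
\begin{align*}
\frac{\varepsilon}{m+1}\sum_{j=1}^m(m+1-j)|x^{(j)}|^q
\end{align*}
to the resulting storage function. The left-hand side of~\eqref{eq:diss} is then at least $\frac{\varepsilon}{m+1}\big(|u|^q+\sum_j|x^{(j)}|^q\big)$. $\hfill\qed$
\end{pf}

\begin{Remark}
\label{rem:frequency}
For cost~\eqref{eq:cost} with $\theta=0$ and $\mathcal U=[-1,1]$, Parseval's identity shows that dissipativity is equivalent to $\sum_ja_j\cos(j\omega)\geq0$ for all $\omega$, which is decidable. The difficulty studied below thus comes from replacing $[-1,1]$ by $[0,1]$.
\end{Remark}

By a \emph{machine} we mean a Turing machine, started on a blank tape, which accepts, rejects, or runs forever. A set is \emph{semidecidable} if some algorithm terminates exactly on its elements. We use three classical facts~\cite{Rogers1967,Tarski1951}.
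\begin{itemize}
\item[(F1)] The machines that do not accept do not form a semidecidable set, nor do those that do not reject.
\item[(F2)] No decidable set contains all rejecting machines and no accepting machine.
\item[(F3)] First-order sentences over the reals, built from polynomial inequalities with rational coefficients, are decidable.
\end{itemize}

\section{The Infinite-Horizon Case}
\label{sec:infinite}

We first show that one nonnegative input can carry any number of signals and enforce logical constraints among them. We then use these signals to encode a machine.

\subsection{Many Channels Through One Input}

\begin{Definition}
A \emph{channel problem} with $n$ channels consists of a rational quadratic form $\phi$ on $\mathbb R^n\times\mathbb R^n$ and a set $\mathcal E$ of pairs of distinct channels, called \emph{exclusive}. A finitely supported signal $Y:\mathbb Z\to[0,1]^n$ is \emph{admissible} if $Y_k^iY_k^j=0$ for all $k$ and all $\{i,j\}\in\mathcal E$. Its cost is
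\begin{align*}
Q(Y):=\sum_k\phi(Y_k,Y_{k+1}).
\end{align*}
The \emph{weight} $D_i$ of channel $i$ is the coefficient of $(Y_k^i)^2$ in $Q$, and we require $D_i\geq1$. Channel $1$ is the \emph{clock}. A signal is \emph{clocked} if, for each $k$, either $Y_k^1=1$ or $Y_k=0$.
\end{Definition}

We will assign time slots to the channels. Cost~\eqref{eq:cost} is time invariant and only sees differences of times, so the slots must be recognizable from their differences. For $\nu\geq3$, put $R:=4\nu^3$, $P:=R^3$, and
\begin{align*}
s_\alpha:=\alpha+\alpha^2R+\alpha^3R^2,\qquad S:=\{s_\alpha\,|\,\alpha\in\mathbb I_1^\nu\}.
\end{align*}
Adding three elements of $S$ produces no carry in base $R$, and the first three power sums of three numbers determine them. Therefore,
\begin{align}
\label{eq:sidon}
s_\alpha+s_\beta+s_\gamma \bmod P\ \text{ determines }\ \{\alpha,\beta,\gamma\}
\end{align}
as a multiset. The same follows for sums of two elements. In particular, for $\alpha\neq\beta$, the residue of $s_\beta-s_\alpha$ is nonzero and determines $(\alpha,\beta)$.

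Two residues modulo $P$ are \emph{compatible} if their difference lies in $S-S$. A \emph{frame} is a set of residues of the form $t+S$ or $t-S$.

\begin{Lemma}
\label{lem:frames}
Every set of pairwise compatible residues is contained in a frame. If it has at least three elements, this frame is unique.
\end{Lemma}
\begin{pf}
After a translation, the set contains $0$. Each other element has the form $s_\beta-s_\alpha$ with $\alpha\neq\beta$, and we label it $(\alpha,\beta)$. If $(\alpha,\beta)$ and $(\alpha',\beta')$ are two labels, compatibility and~\eqref{eq:sidon} give
\begin{align*}
\{\beta,\alpha',\gamma\}=\{\alpha,\beta',\gamma'\}
\end{align*}
for some $\gamma,\gamma'$. If $\alpha\neq\alpha'$ and $\beta\neq\beta'$, the left multiset has at least two entries outside $\{\alpha,\beta'\}$, while the right one has at most one. Hence any two labels agree in one coordinate. If two distinct labels agree in a given coordinate, every further label shares it, because it cannot agree with both in the other coordinate. The set is thus contained in some $S-s_\alpha$ or some $s_\beta-S$.

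A common element of $t+S$ and $t'+S$, with $t\not\equiv t'$, expresses $t-t'$ as a difference of elements of $S$, so there is at most one. The same holds for $t-S$ and $t'-S$. A common element of $t+S$ and $t'-S$ expresses $t'-t$ as a sum of two elements of $S$, so there are at most two. This proves uniqueness. $\hfill\qed$
\end{pf}

\begin{Theorem}
\label{thm:multiplex}
From a channel problem and $\theta\in\{0,1\}$ one can compute $a\in\mathbb Q^{m+1}$, with $m$ a polynomial in $n$ alone and $\sum_ja_j>0$, such that:
\begin{itemize}
\item[(i)] For every admissible clocked signal $Y$ there is a profile $u$ with $J(u)=Q(Y)$, which takes the value $1$ at least as often as the clock does.
\item[(ii)] If $\varepsilon\geq0$ and $Q(Y)\geq3\varepsilon\|Y\|^2$ for all admissible $Y$, then $J(u)\geq\varepsilon\|u\|^2$ for all profiles.
\end{itemize}
If the coefficients of $\phi$ are integers bounded by a polynomial in $n$, the computation takes polynomial time.
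\end{Theorem}
\begin{pf}
\underline{Part 1: equalizing the weights.}
Let $D:=\max_iD_i$, $D_1':=D_1-\theta$, and $D_i':=D_i$ for $i>1$. By Lagrange's four-square theorem we can find rationals $t_{ij}\in[0,1]$ with
\begin{align*}
\sum_{j=1}^4t_{ij}^2=1-D_i'/D.
\end{align*}
We add $4n$ channels $Y^{ij}$, which belong to no exclusive pair, and denote the enlarged signal by $\tilde Y$. Set
\begin{align*}
\Delta&:=\sum_{k,i,j}\big(Y_k^{ij}-t_{ij}Y_k^i\big)^2,\\
G(\tilde Y)&:=Q(Y)+D\Delta+\theta\sum_k(1-Y_k^1)\|\tilde Y_k\|_1.
\end{align*}
Then $G$ is the sum of $\theta\|\tilde Y\|_1$ and a quadratic form in which every channel has weight $D$. If $Y$ is clocked and $Y^{ij}=t_{ij}Y^i$, then $G(\tilde Y)=Q(Y)$.

Under the hypothesis of (ii), signals with a single nonzero entry show that $3\varepsilon\leq D$. Since $\|\tilde Y\|^2\leq3\|Y\|^2+2\Delta$, we obtain
\begin{align}
\label{eq:Gbound}
G(\tilde Y)\geq\varepsilon\|\tilde Y\|^2\quad\text{for all admissible }\tilde Y.
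\end{align}

\underline{Part 2: the coefficients.}
A \emph{type} is a pair $\alpha=(i,\kappa)$, where $i$ is one of the $5n$ channels and $\kappa\in\mathbb I_0^2$. We number the types from $1$ to $\nu:=15n$ and put $Z_k^\alpha:=\tilde Y^i_{3k+\kappa}$. Function $G$ only couples times at distance at most one, so it never couples two different entries of the same type. For distinct types $\alpha=(i,\kappa)$ and $\beta=(j,\kappa')$, exactly one integer $\tau_{\alpha\beta}$ satisfies $|3\tau_{\alpha\beta}+\kappa'-\kappa|\leq1$, and $|\tau_{\alpha\beta}|\leq1$. Thus, for some rationals $g_{\alpha\beta}$,
\begin{align*}
G=\theta\|Z\|_1+D\|Z\|^2+\sum_k\sum_{\alpha<\beta}g_{\alpha\beta}Z_k^\alpha Z_{k+\tau_{\alpha\beta}}^\beta.
\end{align*}
Call $\alpha,\beta$ exclusive if $\kappa=\kappa'$ and $\{i,j\}\in\mathcal E$. Admissibility means that $Z_k^\alpha Z_{k+\tau_{\alpha\beta}}^\beta=0$ for all exclusive types.

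Take $S$ and $P$ as above, let $m:=6P$, and define
\begin{align*}
d_{\alpha\beta}:=\tau_{\alpha\beta}P+s_\beta-s_\alpha,\qquad\alpha\neq\beta.
\end{align*}
We have $d_{\beta\alpha}=-d_{\alpha\beta}$ and $|d_{\alpha\beta}|<2P$. The residue of $d_{\alpha\beta}$ is nonzero and determines $(\alpha,\beta)$. A lag $j\in\mathbb I_1^m$ is \emph{forbidden} if its residue is not in $S-S$, or if $j=|d_{\alpha\beta}|$ for exclusive types. With $K:=2D+2\sum_{\alpha<\beta}|g_{\alpha\beta}|+1$, we set
\begin{align*}
a_j:=\begin{cases}
D,&j=0,\\
K,&j\text{ forbidden},\\
g_{\alpha\beta},&j=|d_{\alpha\beta}|,\ \alpha<\beta\text{ not exclusive},\\
0,&\text{otherwise}.
\end{cases}
\end{align*}
Forbidden lags exist because $\nu^2<P$, and so $\sum_ja_j>0$.

To an admissible $\tilde Y$ we associate the profile
\begin{align}
\label{eq:embedding}
u_{kP+s_\alpha}:=Z_k^\alpha,
\end{align}
which is zero outside $S+P\mathbb Z$. The difference of the times $k'P+s_\beta$ and $kP+s_\alpha$ is one of the numbers $d_{\alpha'\beta'}$ if and only if $\alpha\neq\beta$ and $k'-k=\tau_{\alpha\beta}$, and it then equals $d_{\alpha\beta}$. Hence no forbidden lag occurs in the support of $u$, and $J(u)=G(\tilde Y)$. Together with Part~1, this proves (i).

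\underline{Part 3: minimizers avoid forbidden lags.}
To prove (ii), let $u$ minimize $J_\varepsilon:=J-\varepsilon\|\cdot\|^2$ among the profiles supported in a given finite interval. It suffices to show that $J_\varepsilon(u)\geq0$.

Suppose that $u_p,u_{p'}>0$ and that $|p-p'|$ is forbidden. If both values are below $1$, we may replace them by $u_p+t$ and $u_{p'}-t$ for small $|t|$. The cost is then a quadratic polynomial in $t$ with leading coefficient $2(D-\varepsilon)-K<0$, which contradicts minimality. If instead $u_p=1$, say, then
\begin{align*}
\frac{\partial J_\varepsilon}{\partial u_{p'}}\geq K-2\sum_{\alpha<\beta}|g_{\alpha\beta}|>0,
\end{align*}
and decreasing $u_{p'}$ lowers the cost. So the support of $u$ contains no forbidden lag. In particular, any two of its points at distance at most $m$ have compatible residues.

\underline{Part 4: decoding a minimizer.}
Join two points of the support by an edge if their difference is some $d_{\alpha\beta}$. Points that are not joined do not interact in~\eqref{eq:J}. Thus $J_\varepsilon(u)$ is the sum of the values of $J_\varepsilon$ on the restrictions of $u$ to the connected components of this graph.

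We claim that the residues of each component lie in one frame. For components with at most two points this follows from Lemma~\ref{lem:frames}. In a larger component, call a path with two edges a \emph{corner}. The three points of a corner have distinct residues, because the $d_{\alpha\beta}$ are nonzero and pairwise distinct modulo $P$. These residues are compatible, so they lie in a unique frame. Two corners that share an edge consist of points at mutual distance less than $6P=m$. All their residues therefore lie in one frame, which must be the frame of both corners. By connectedness, any two corners are linked by a chain of corners in which consecutive ones share an edge. Every point lies in a corner, and the claim follows.

After a translation and possibly a time reversal, a component is therefore contained in $S+P\mathbb Z$. As it has no forbidden lag, the restriction of $u$ to it has the form~\eqref{eq:embedding} for an admissible $\tilde Y$. Its contribution to $J_\varepsilon(u)$ is $G(\tilde Y)-\varepsilon\|\tilde Y\|^2$, which is nonnegative by~\eqref{eq:Gbound}. This proves (ii).

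Finally, for polynomially bounded integer data, the integers $D(D-D_i')$ can be written as sums of four squares by exhaustive search in polynomial time. All other steps are explicit. $\hfill\qed$
\end{pf}

\subsection{Machines and Box Systems}

A \emph{box system} of size $(d,p)$ consists of $p$ pairwise disjoint closed boxes in $[0,1]^d$ with rational vertices, and a map $\Phi$ from their union to $[0,1]^d$ which is affine with rational coefficients on each box. Sides of length zero are allowed. An \emph{orbit} is a finite or infinite sequence of points of the boxes with $z_{k+1}=\Phi(z_k)$.

We will use Hooper's theorem~\cite{Hooper1966} in the following form, see also~\cite{Kari2008}. From any Turing machine one can compute a Turing machine $M'$ which has an \emph{immortal configuration} if and only if the given machine does not halt on the blank tape. An immortal configuration is a state together with an arbitrary two-sided infinite tape, from which $M'$ never halts. The next lemma follows~\cite{Moore1990,Koiran1994,Blondel2001a}, with an interpreter and a timer added to keep the size fixed.

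\begin{Lemma}
\label{lem:boxes}
\begin{itemize}
\item[(i)] There is a fixed box system $\Psi$, with a distinguished box $\mathcal B_\mathrm{h}$, for which one can compute from any machine $M$ a rational point $z^M$ with the following property. If $M$ accepts, the orbit of $z^M$ reaches $\mathcal B_\mathrm{h}$. Otherwise, it is infinite and avoids $\mathcal B_\mathrm{h}$.
\item[(ii)] From any machine $M$ one can compute a box system $\Phi_M$, of size independent of $M$, which has an infinite orbit if and only if $M$ does not reject.
\end{itemize}
\end{Lemma}
\begin{pf}
A stack program has finitely many control states and finitely many stacks, each holding an infinite binary word. In each control state it pushes a bit, or pops a bit and branches on it, or stops. We represent the control state by one coordinate taking finitely many rational values, and a stack $\sigma_1\sigma_2\ldots$ by the coordinate $\sum_j2\sigma_j3^{-j}$. Pushing $\sigma$ is the map $z\mapsto(z+2\sigma)/3$ on $[0,1]$. Popping $\sigma$ is the map $z\mapsto3z-2\sigma$ on $[2\sigma/3,(2\sigma+1)/3]$. In this way a stack program becomes a box system.

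For (i), take a universal stack program which simulates the machine whose code is on its first stack, and enters its only stopping state if and only if that machine accepts. Let $\mathcal B_\mathrm{h}$ be the box of this state, let $\Psi$ be the identity on it, and let $z^M$ be the initial configuration.

For (ii), Hooper's theorem provides a machine $M'$ which has an immortal configuration if and only if $M$ does not reject. Encode its states and symbols by binary blocks of a common length. We use an interpreter with three data stacks, holding the state and the two halves of the tape, and some work stacks. It operates in rounds. A round begins with a special instruction, which overwrites the work stacks with fixed words describing the block length and the transition table of $M'$, followed by zeros. This instruction sets the corresponding coordinates to rational constants, so it is affine. The interpreter then reads the current state and symbol. It stops if the table has no entry for them. Otherwise it carries out the transition and begins a new round.

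The control states and the stacks of the interpreter do not depend on $M'$, and we assign no box to its stopping state. A round reads at most three blocks from the data stacks. We can therefore compute a bound $T\geq2$ on its length which is valid for all contents of these stacks. We add a timer coordinate. The special instruction resets it to $0$. Every other instruction increases it by $1/T$, and its boxes are restricted to timer values in $[0,1-1/T]$. This defines $\Phi_M$.

An immortal configuration of $M'$ gives an infinite orbit. Conversely, the timer forces any infinite orbit to reach the special instruction, after which the work stacks are correctly initialized. A data coordinate outside the Cantor set represents a finite word followed by a remainder in $(1/3,2/3)$. This remainder cannot be popped, so an infinite orbit never attempts to pop it, and we may replace it by zeros. We obtain an infinite run of the interpreter. Any invalid tape blocks are never scanned, and replacing them by blanks gives an immortal configuration of $M'$. $\hfill\qed$
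\end{pf}

\subsection{Dissipativity and Halting}

We now combine the two box systems. System $\Phi_M$ will make it expensive to stay away from the origin if $M$ rejects. System $\Psi$ will pay a reward for each accepting computation. The amplitude of that computation shrinks at every step, fast enough that errors cost more than the reward they can produce.

\begin{Lemma}
\label{lem:channels}
From any machine $M$ one can compute a channel problem, with $n$ independent of $M$, such that:
\begin{itemize}
\item[(i)] If $M$ does not accept, $Q(Y)\geq0$ for all admissible $Y$.
\item[(ii)] If $M$ rejects, there is $\varepsilon>0$ such that $Q(Y)\geq3\varepsilon\|Y\|^2$ for all admissible $Y$.
\item[(iii)] If $M$ does not reject, there are admissible clocked signals $Y^{[N]}$, $N\geq1$, whose clock equals $1$ at $N$ times, with $\sup_NQ(Y^{[N]})<\infty$. If $M$ accepts, they can be chosen such that $Q(Y^{[N]})\to-\infty$.
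\end{itemize}
\end{Lemma}
\begin{pf}
\underline{Part 1: the cost of staying away.}
Let $(d,p)$ be the size of $\Phi_M$. We introduce one channel $y^e$ for each vertex $\xi_e$ of each box, counting $2^d$ vertices per box, with repetitions if needed. Channels of different boxes are exclusive. Define
\begin{align*}
A_1y&:=\sum_ey^e(1,\xi_e),\qquad B_1y:=\sum_ey^e(1,\Phi_M(\xi_e)),\\
Q_1&:=\sum_k\|A_1y_{k+1}-B_1y_k\|^2.
\end{align*}
A nonzero vector $y\geq0$ that respects the exclusions is supported on a single box. Hence
\begin{align}
\label{eq:represent}
A_1y=r(1,z),\qquad B_1y=r(1,\Phi_M(z)),
\end{align}
where $r=\|y\|_1$ and $z$ lies in that box. Every such $z$ and every $r\in(0,1]$ arise in this way with entries in $[0,1]$.

Suppose that $M$ rejects. Since $\Phi_M$ is continuous on a compact set and has no infinite orbit, there is $T$ such that it has no orbit $z_0,\ldots,z_T$. Consider
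\begin{align*}
\sum_{k=0}^{T-1}\|A_1y_{k+1}-B_1y_k\|^2
\end{align*}
on the closed cone of nonnegative $(y_0,\ldots,y_T)$ that respect the exclusions. If this sum vanishes, all $\|y_k\|_1$ are equal by~\eqref{eq:represent}. They must be zero, since otherwise we would obtain an orbit $z_0,\ldots,z_T$. By compactness and homogeneity, the sum is at least a positive multiple of $\sum_{k=0}^T\|y_k\|_1^2$. Adding all translates of this inequality gives, for some $\varepsilon_1>0$,
\begin{align}
\label{eq:Q1}
Q_1\geq\varepsilon_1\sum_k\|y_k\|_1^2.
\end{align}

\underline{Part 2: the reward.}
Let $\Gamma$ be the set of all $\zeta=r(1,z)$ with $r\geq0$ and $z$ in a box of $\Psi$. On $\Gamma$ we define
\begin{align*}
\big(F(\zeta),h(\zeta)\big):=\begin{cases}
\big(r(1,\Psi(z)),\,0\big),&z\notin\mathcal B_\mathrm{h},\\
(0,\,r),&z\in\mathcal B_\mathrm{h}.
\end{cases}
\end{align*}
Both maps are linear on the cone over each box. These cones are closed and meet only at zero. So, for $\zeta,\zeta'$ in different cones, $\|\zeta-\zeta'\|$ is at least a fixed positive multiple of $\|\zeta\|+\|\zeta'\|$. It follows that $F$ and $h$ are Lipschitz on $\Gamma$. Fix an integer $\Lambda\geq1$ which is a Lipschitz constant for both. It does not depend on $M$.

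We introduce one channel $w^e$ for each vertex $\xi'_e$ of each box of $\Psi$, where channels of different boxes are again exclusive. A further start channel $w^0$ is exclusive with all of them. Define the linear maps
\begin{align*}
A_2w&:=\sum_ew^e(1,\xi'_e),\qquad Hw:=\sum_ew^eh(1,\xi'_e),\\
B_2w&:=w^0(1,z^M)+\frac1{2\Lambda}\sum_ew^eF(1,\xi'_e),
\end{align*}
and, with $E_k:=\|A_2w_{k+1}-B_2w_k\|$, the quadratic form
\begin{align*}
Q_2:=\sum_kE_k^2-\frac1{4\Lambda^2}\sum_k(Hw_k)^2.
\end{align*}
For admissible signals, $A_2w_k\in\Gamma$ and $Hw_k=h(A_2w_k)$. Moreover, $B_2w_k$ equals $F(A_2w_k)/(2\Lambda)$ if $w_k^0=0$, and $w_k^0(1,z^M)$ otherwise.

Suppose that $M$ does not accept. Let $\mathcal C\subseteq\Gamma$ be the set of all $r(1,z)$ with $r\geq0$ and $z$ on the orbit of $z^M$. Then $F(\mathcal C)\subseteq\mathcal C$, and $h$ vanishes on $\mathcal C$. The sequence $\delta_k:=\operatorname{dist}(A_2w_k,\mathcal C)$ is finitely supported and satisfies
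\begin{align*}
0\leq Hw_k\leq\Lambda\delta_k,\qquad\operatorname{dist}(B_2w_k,\mathcal C)\leq\delta_k/2.
\end{align*}
Thus $\delta_{k+1}\leq\delta_k/2+E_k$, and the triangle inequality gives $\|\delta\|\leq2\|E\|$. We conclude that
\begin{align}
\label{eq:Q2}
Q_2\geq\|E\|^2-\tfrac14\|\delta\|^2\geq0.
\end{align}

Suppose instead that $M$ accepts, and let $z_0=z^M,\ldots,z_{T'}$ be the orbit up to its first visit to $\mathcal B_\mathrm{h}$. Take $w_0^0=1$, and choose $w_{k+1}$ supported on the box of $z_k$ with
\begin{align*}
A_2w_{k+1}=(2\Lambda)^{-k}(1,z_k),\qquad k\in\mathbb I_0^{T'}.
\end{align*}
This block has length $T'+2$ and satisfies $\|w_k\|_1\leq1$, $A_2w_0=0$, and $B_2w_{T'+1}=0$. For any concatenation of such blocks and zeros, all $E_k$ vanish, and each block contributes $-(2\Lambda)^{-2T'-2}$ to $Q_2$.

\underline{Part 3: coupling.}
We add the clock $c$ and a slack channel $v$. Put $Q:=Q_1+Q_2+Q_3$, where
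\begin{align*}
Q_3:=\sum_k(c_k-\|y_k\|_1)^2+(c_k-\|w_k\|_1-v_k)^2.
\end{align*}
As all signals are nonnegative, this is a quadratic form. All weights are at least $1$, and the number of channels does not depend on $M$.

Claim (i) follows from~\eqref{eq:Q2}. If $M$ rejects, then~\eqref{eq:Q1} gives $\|c\|\leq\sqrt{Q_1/\varepsilon_1}+\sqrt{Q_3}$. The Euclidean norm of the sequence $\|w_k\|_1+v_k$ is at most $\|c\|+\sqrt{Q_3}$. So $\|Y\|^2$ is bounded by a multiple of $Q_1+Q_3\leq Q$, which proves (ii).

For (iii), let the signal vanish outside $\mathbb I_1^N$. On $\mathbb I_1^N$, take $c_k=1$, let $y_k$ represent an infinite orbit of $\Phi_M$ as in~\eqref{eq:represent} with $r=1$, and put $v_k=1-\|w_k\|_1$. Then $Q_3=0$. Only the two end terms of $Q_1$ are nonzero, so $Q_1\leq2(d+1)$. The choice $w=0$ gives the uniform bound. If $M$ accepts, we let $w$ consist of $\lfloor N/(T'+2)\rfloor$ blocks from Part~2, and then $Q_2\to-\infty$. $\hfill\qed$
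\end{pf}

Our main result now follows.

\begin{Theorem}
\label{thm:main}
There is an integer $m$ with the following property. From any machine $M$ and either value of $\theta$, one can compute $a^M\in\mathbb Q^{m+1}$ such that the origin is the unique optimal steady state of~\eqref{eq:plant}-\eqref{eq:cost}, and:
\begin{itemize}
\item[(a)] if $M$ rejects, quadratic strict dissipativity holds;
\item[(b)] if $M$ runs forever, dissipativity holds but strict dissipativity does not;
\item[(c)] if $M$ accepts, optimal steady-state operation fails.
\end{itemize}
\end{Theorem}
\begin{pf}
Apply Theorem~\ref{thm:multiplex} to the channel problem of Lemma~\ref{lem:channels}. The origin is the unique optimal steady state because $\sum_ja_j^M>0$. If $M$ rejects, then $J(u)\geq\varepsilon\|u\|^2$ with $\varepsilon>0$. If $M$ runs forever, then $J\geq0$. If $M$ accepts, then $J$ takes negative values. By Lemma~\ref{lem:roundtrip}, it only remains to exclude strict dissipativity in case (b).

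In that case there are profiles $u^{[N]}$ which take the value $1$ at least $N$ times, with $J(u^{[N]})$ bounded. Strict dissipativity would give $J(u^{[N]})\geq N\min_{1\leq s\leq\sqrt m}\rho(s)\to\infty$, a contradiction. $\hfill\qed$
\end{pf}

\subsection{Undecidability and Storage Functions}

In this subsection and in Section~\ref{sec:finite}, $m$ is the integer of Theorem~\ref{thm:main}.

\begin{Theorem}
\label{thm:between}
Fix $\theta\in\{0,1\}$. Let $\mathcal P$ be any property of $a\in\mathbb Q^{m+1}$ which is implied by quadratic strict dissipativity and implies optimal steady-state operation. Then $\mathcal P$ is undecidable. This applies in particular to dissipativity, strict dissipativity, and two-storage strict dissipativity.
\end{Theorem}
\begin{pf}
The set of machines $M$ for which $a^M$ has property $\mathcal P$ contains all rejecting machines and no accepting one. By (F2) it is not decidable. $\hfill\qed$
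\end{pf}

\begin{Remark}
Only cases (a) and (c) enter this proof. Both persist under small changes of $a$, since replacing $a$ by $a'$ changes $J(u)$ by at most $\|a-a'\|_1\|u\|^2$. Hence any test that always terminates gives a wrong answer on some problem which is robustly strictly dissipative or robustly not dissipative, no matter how it treats the borderline cases.
\end{Remark}

\begin{Remark}
For $\theta=0$, dissipativity is copositivity of the Toeplitz form~\eqref{eq:J}. It is also a gain condition. Since $a_0^M>0$, for $a=a^M$ we have
\begin{align*}
J(u)={}&\|a\|_1\|u\|^2\\
&-\sum_{j=1}^m\frac{|a_j|}2\sum_k\big(u_k-\operatorname{sgn}(a_j)u_{k-j}\big)^2.
\end{align*}
Writing each $|a_j|/(2\|a\|_1)$ as a sum of four rational squares gives $J(u)/\|a\|_1=\|u\|^2-\|\mathcal Gu\|^2$, where $\mathcal G$ is a finite impulse response filter with one input and rational coefficients. It is therefore undecidable whether the $l_2$ gain for nonnegative inputs, studied in~\cite{Ebihara2021}, is at most one.
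\end{Remark}

For polynomial costs, no constraint needs to be active at the steady state.

\begin{Corollary}
\label{cor:interior}
Let $\mathcal U=[-1,1]$, let $a=a^M$ be computed for $\theta=1$, and let
\begin{align*}
\ell(x,u)=u^2+a_0u^4+u^2\sum_{j=1}^ma_j\big(x^{(j)}\big)^2.
\end{align*}
Then statements (a)--(c) of Theorem~\ref{thm:main} hold. Consequently, Theorem~\ref{thm:between} holds for this class of costs.
\end{Corollary}
\begin{pf}
The cost of a profile $u$ is $J(v)$, where $v_k=u_k^2$ and $J$ is given by~\eqref{eq:J} with $\theta=1$. Claims (b) and (c) follow as before. For (a), we have $J(v)\geq\|v\|_1-\|a\|_1\|v\|^2$, so that $J(v)\geq\varepsilon\|v\|^2$ implies
\begin{align}
\label{eq:linear}
\big(1+\|a\|_1/\varepsilon\big)J(v)\geq\|v\|_1.
\end{align}
Since $\|v\|_1=\|u\|^2$, Lemma~\ref{lem:roundtrip}(ii) applies with $q=2$. $\hfill\qed$
\end{pf}

One might still hope that a search through ever larger families of storage functions succeeds whenever strict dissipativity holds. We show next that this fails as well. A function is \emph{semialgebraic} if its graph is a finite Boolean combination of polynomial inequalities with real coefficients. This includes polynomials, rational functions, piecewise polynomials on finitely many polyhedra, and ReLU networks.

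\begin{Corollary}
\label{cor:certificates}
Consider plant~\eqref{eq:plant} with $\mathcal U=[0,1]$ and polynomial costs with rational coefficients.
\begin{itemize}
\item[(i)] For costs of degree at most three, neither strict dissipativity nor its failure is semidecidable.
\item[(ii)] There are a dissipative quadratic cost and a strictly dissipative cubic cost for which no semialgebraic $\lambda$ satisfies~\eqref{eq:diss}, even with $\rho=0$.
\end{itemize}
\end{Corollary}
\begin{pf}
Let $\ell_M$ be cost~\eqref{eq:cost} with $\theta=0$ and $a=a^M$. If $M$ does not accept, $\ell_M+u^3$ is strictly dissipative by Lemma~\ref{lem:roundtrip}(ii) with $q=3$. If $M$ accepts, take a profile with $J(u)<0$. For small $t>0$, the cost $t^2J(u)+t^3\sum_ku_k^3$ of $tu$ is negative. So $\ell_M+u^3$ is strictly dissipative exactly when $M$ does not accept. By Theorem~\ref{thm:main}, $\ell_M$ fails to be strictly dissipative exactly when $M$ does not reject. Now (F1) gives (i).

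For (ii), fix one of the families $\ell_M$ and $\ell_M+u^3$. Given a Boolean formula and a bound on the degrees, the existence of real coefficients describing the graph of a solution of~\eqref{eq:diss} with $\rho=0$ is a first-order sentence. By (F3), the machines for which a semialgebraic solution exists form a semidecidable set. This set contains no accepting machine, because any solution makes the cost of every round trip nonnegative. By (F1), it must miss some machine that does not accept. $\hfill\qed$
\end{pf}

\section{Finite-Horizon OCPs}
\label{sec:finite}

We now consider the OCP solved by economic MPC for~\eqref{eq:plant}-\eqref{eq:cost},
\begin{subequations}
\label{eq:mpc}
\begin{align}
V_N(\hat x)=\min_{x,u}\ &\sum_{k=0}^{N-1}\ell(x_k,u_k)\\
\mathrm{s.t.}\ &x_0=\hat x,\quad x_{k+1}=f(x_k,u_k),\\
&u_k\in[0,1],\quad k\in\mathbb I_0^{N-1},\\
&x_N=0,\label{eq:terminal}
\end{align}
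\end{subequations}
and the two conclusions usually drawn from strict dissipativity.
\begin{itemize}
\item[(S)] \emph{Stability.} For all sufficiently large $N$, every feedback law that selects a first optimal input of~\eqref{eq:mpc} renders the origin asymptotically stable on $\mathcal X_h$.
\item[(T)] \emph{Turnpike property.} For every $\delta>0$, the number of times at which $\|x_k\|>\delta$ along optimal trajectories of~\eqref{eq:mpc} without~\eqref{eq:terminal} is bounded independently of $N$ and $\hat x$.
\end{itemize}
Testing these conclusions directly does not avoid the obstruction.

\begin{Theorem}
For either value of $\theta$, properties (S) and (T) are undecidable.
\end{Theorem}
\begin{pf}
We verify the hypotheses of Theorem~\ref{thm:between}. Assume quadratic strict dissipativity with rate $\varepsilon s^2$. We recall the standard arguments of~\cite{Diehl2011,Gruene2013}. For $N\geq m$, the zero input is feasible and has zero cost, so $0\leq V_N+\lambda\leq\lambda$. Shifting an optimal input sequence and appending a zero shows that $V_N+\lambda$ decreases by at least $\varepsilon\|x_k\|^2$ in each closed-loop step. Hence $\varepsilon\sum_k\|x_k\|^2\leq\lambda(x_0)$, which gives (S). Without~\eqref{eq:terminal} the optimal cost is also nonpositive. Summing~\eqref{eq:diss} along an optimal trajectory gives $\varepsilon\sum_{k<N}\|x_k\|^2\leq2\sup|\lambda|$, and (T) follows.

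Conversely, assume (T). As $|\ell(x_k,u_k)|$ is bounded by a multiple of $u_k\leq\|x_{k+1}\|$, the optimal cost without~\eqref{eq:terminal} is $o(N)$. This is optimal steady-state operation.

Finally, assume that optimal steady-state operation fails. By Lemma~\ref{lem:roundtrip}, $V_N(0)<0$ for all large $N$. Take an optimal input sequence for $\hat x=0$ and move its leading zeros to the end. This preserves feasibility and cost, and gives an optimal sequence with $u_0>0$. The origin is not an equilibrium for a feedback law selecting this input, so (S) fails. $\hfill\qed$
\end{pf}

Finite horizons also give a positive result. Once the order of the dissipation rate is prescribed, strict dissipativity can be certified without searching for a storage function. The argument is elementary and resembles the finite-size criteria for spectral gaps~\cite{Knabe1988}. It applies to the general systems of Section~\ref{sec:problem_statement}.

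\begin{Proposition}
\label{prop:test}
Let $q\geq1$. Assume that every $x\in\mathcal X_h$ near the origin can be reached from the origin, and steered to it, by finite feasible trajectories of cost at most $C\|x\|^q$. Then strict dissipativity holds with a rate proportional to $s^q$ if and only if there is an integer $n\geq1$ such that, with $N=3n^2$, all feasible trajectories satisfy
\begin{align}
\label{eq:test}
\sum_{k=0}^{N-1}\Big(\ell(x_k,u_k)-\frac{\|x_k\|^q}{n}\Big)\geq-n\big(\|x_0\|^q+\|x_N\|^q\big).
\end{align}
\end{Proposition}
\begin{pf}
Let $\lambda$ be a bounded solution of~\eqref{eq:diss} with $\lambda(0)=0$ and $\rho\geq0$. Summing along the two trajectories in the assumption gives $|\lambda(x)|\leq C\|x\|^q$ near the origin. As $\lambda$ is bounded, this holds on $\mathcal X_h$ after increasing $C$. If $\rho(s)=\varepsilon s^q$, summing~\eqref{eq:diss} then yields~\eqref{eq:test} for every $n\geq\max\{C,1/\varepsilon\}$.

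Conversely, add~\eqref{eq:test} over all windows of length $N$ in a feasible trajectory of length $T$. Apart from at most $2N$ stages near the ends, each stage is counted $N$ times. Each state is an endpoint of at most two windows. After division by $N$, we find that
\begin{align*}
\sum_{k=0}^{T-1}\Big(\ell(x_k,u_k)-\frac{\|x_k\|^q}{3n}\Big)
\end{align*}
is bounded from below, uniformly over all $T\geq0$ and all trajectories. Let $W(x)\leq0$ be its infimum subject to $x_0=x$. Then $\lambda:=W(0)-W$ is bounded and satisfies~\eqref{eq:diss} with $\rho(s)=s^q/(3n)$. It is continuous at the origin by the first part of the proof. $\hfill\qed$
\end{pf}

\begin{Corollary}
For~\eqref{eq:plant}-\eqref{eq:cost}, quadratic strict dissipativity holds if and only if~\eqref{eq:test} holds with $q=2-\theta$ for some $n$. It is therefore semidecidable. However, no computable function of $a$ bounds the smallest such $n$ whenever it exists.
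\end{Corollary}
\begin{pf}
Every state is reached from the origin in $m$ steps at cost at most $C\|x\|^{2-\theta}$, and is steered back at zero cost. For $\theta=1$, quadratic and linear rates are equivalent by Lemma~\ref{lem:roundtrip}(ii) and~\eqref{eq:linear}. So Proposition~\ref{prop:test} gives the first claim. For each $n$, condition~\eqref{eq:test} is decidable by (F3). A computable bound on $n$ would thus contradict Theorem~\ref{thm:between}. $\hfill\qed$
\end{pf}

\section{Relationship With Periodic Satisfiability}
\label{sec:pspace}

The margins in Theorem~\ref{thm:main} can be uncomputably small. We now ask how hard verification is when a margin is known. Let $\theta=0$, and let the order $m$ vary. In the \emph{margin problem} we are given $a\in\mathbb Q^{m+1}$ and a rational $\varepsilon>0$, written in binary. We are promised that either $J(u)\geq\varepsilon\|u\|^2$ for all profiles, or $J(u)<-\varepsilon\|u\|^2$ for some profile, and we must decide which is the case.

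We compare this with \emph{periodic satisfiability}. There one is given a formula $\varphi(b,b')$ in conjunctive normal form, with $b,b'\in\{0,1\}^{n_b}$, and asks whether an infinite sequence $b_0,b_1,\ldots$ satisfies $\varphi(b_k,b_{k+1})$ for all $k$. This problem is PSPACE-complete~\cite{Orlin1981}, \cite[Chapter~19]{Papadimitriou1994}.

\begin{Theorem}
\label{thm:pspace}
The margin problem is PSPACE-complete.
\end{Theorem}
\begin{pf}
\underline{Part 1: membership.}
Suppose that $J(u)<-\varepsilon\|u\|^2$. Cut time into blocks of length $T:=\lceil2m\|a\|_1/\varepsilon\rceil$, with a uniformly random offset. Two times at distance at most $m$ are separated with probability at most $m/T$. The expected sum of the costs of the blocks of $u$ is thus at most $J(u)+\frac\varepsilon2\|u\|^2$. So some block $v$ satisfies $J(v)<-\frac\varepsilon2\|v\|^2$. Rescaling $v$ so that its largest entry is $1$ gives $J(v)<-\varepsilon/2$. Rounding its entries to multiples of $1/\lceil4T\|a\|_1/\varepsilon\rceil$ changes the cost by at most $\varepsilon/2$.

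Under the promise, the second alternative therefore holds exactly when some profile of length $T$ on this grid has negative cost. A nondeterministic algorithm can guess the entries one at a time, storing only the last $m$ of them, a counter, and the accumulated cost. This takes polynomial space, and Savitch's theorem~\cite{Papadimitriou1994} removes the nondeterminism.

\underline{Part 2: hardness.}
Let $\varphi$ be given. We may assume that no clause mentions a variable twice. We use a clock $c$, two exclusive channels $y^{i,0},y^{i,1}$ for each $i\in\mathbb I_1^{n_b}$, and a slack channel $v^j$ for each clause $j$. At time $k$, the literal $b^i=\sigma$ corresponds to $y_k^{i,\sigma}$, and the literal $(b')^i=\sigma$ to $y_{k+1}^{i,\sigma}$. Let $\Sigma_k^j$ be the sum of these entries over the literals of clause $j$. Put $Q:=\sum_kE_k^2$, where $E_k\geq0$ and
\begin{align*}
E_k^2:={}&(c_{k+1}-c_k)^2+\sum_i\big(y_k^{i,0}+y_k^{i,1}-c_k\big)^2\\
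&+\sum_j\big(\Sigma_k^j-c_k-2n_bv_k^j\big)^2.
\end{align*}

If there is an infinite satisfying sequence, its first $N$ terms define an admissible clocked signal for which only two $E_k$ are nonzero. The cost of this signal is bounded independently of $N$.

If there is none, there is no satisfying sequence $b_0,\ldots,b_T$ with $T:=2^{n_b}$, since it would contain a cycle. We claim that every admissible signal then satisfies $c_k\leq2\sum_{l=k}^{k+T}E_l$ for all $k$. Otherwise, $c_l>E_l$ for all $l\in\mathbb I_k^{k+T}$. At these times exactly one of $y_l^{i,0},y_l^{i,1}$ is positive, which defines $b_l$. Moreover, $\Sigma_l^j>0$ for every clause. So $b_k,\ldots,b_{k+T}$ is a satisfying sequence, a contradiction. It follows that $\|c\|\leq2(T+1)\sqrt Q$. By the definition of $E_k$, every other channel has norm at most $\|c\|+2\sqrt Q$. With $n$ the number of channels, we obtain
\begin{align*}
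Q(Y)\geq9\varepsilon\|Y\|^2,\qquad\varepsilon:=\frac1{9n(2T+4)^2}.
\end{align*}

Now apply Theorem~\ref{thm:multiplex}, which takes polynomial time, and then decrease $a_0$ by $2\varepsilon$. If there is no satisfying sequence, the resulting cost obeys $J(u)\geq\varepsilon\|u\|^2$. If there is one, we obtain profiles with $\|u\|\to\infty$ along which $J(u)+2\varepsilon\|u\|^2$ is bounded, so that eventually $J(u)<-\varepsilon\|u\|^2$. $\hfill\qed$
\end{pf}

Unless $\mathrm{NP}=\mathrm{PSPACE}$, even problems with a known margin therefore do not always have dissipativity certificates of polynomial size that can be checked in polynomial time.

\section{Examples}
\label{sec:examples}

The first example shows the three cases of Theorem~\ref{thm:main} on a small scale. The second makes Corollary~\ref{cor:certificates}(i) concrete.

\subsection{A Second-Order Problem}

Let $m=2$, $\theta=0$, and $a=(1,2,-\mu)$ with $0\leq\mu<3$. The origin is the unique optimal steady state. The condition of Remark~\ref{rem:frequency} fails at $\omega=\pi$, so the problem is not dissipative for $\mathcal U=[-1,1]$. For $\mathcal U=[0,1]$ we write
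\begin{align*}
J(u)={}&(1-\mu)\|u\|^2+\frac\mu2\sum_k(u_k-u_{k-2})^2\\
&+2\sum_ku_ku_{k-1},
\end{align*}
where both sums are nonnegative. The profile $1,0,1,0,\ldots$ with $N$ ones costs $N-\mu(N-1)$. Thus quadratic strict dissipativity holds for $\mu<1$, dissipativity without strict dissipativity holds for $\mu=1$, and periodic operation beats the steady state for $\mu>1$. Lag one acts as a forbidden lag: it confines the competing input to the even or to the odd times, although the cost is time invariant.

\subsection{An Unprovable Instance}

Let $M$ enumerate all proofs in the set theory ZFC, and accept when it finds a contradiction. The proof of Corollary~\ref{cor:certificates} yields a specific cubic cost with rational coefficients, which is strictly dissipative if and only if ZFC is consistent. This equivalence is itself provable in ZFC. If ZFC is consistent, the problem is therefore strictly dissipative, but by G\"odel's second incompleteness theorem this cannot be proven in ZFC.

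\section{Conclusions}
\label{sec:conclusions}

We have shown that the central assumption of economic MPC cannot be decided, already for a fixed linear plant with one bounded input and a quadratic cost. The same holds for every condition between strict dissipativity and optimal steady-state operation, so no reformulation in that range removes the obstruction. A verification method for this class must be conservative, or fail to terminate on some problems, or use additional information such as a margin.

The order $m$ produced by our proof is very large, and our results make no claim about typical problems or problems of low order. Determining the smallest order at which undecidability appears remains open, as does the single-input problem in continuous time.

\end{document}
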